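# A spectral excess theorem for m-distance-regular graphs and multivariate polynomial association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard, Crampé, Vinet, Zaimi and Zhang proved that symmetric multivariate P-polynomial association schemes correspond to m-distance-regular graphs. We extend the correspondence to non-symmetric and non-commutative schemes. We then show that no intersection number needs to be assumed to exist: it is enough to count the pairs at each *corner* distance and compare with a number computed from the spectrum. In general no corner can be omitted. We also prove a stability inequality, a local characterization of Godsil–Shawe-Taylor type, and a dual theorem for Q-polynomial schemes. Finally, we answer the finiteness question of Bernard et al. in the negative, even for primitive schemes.

## 1. Introduction

### 1.1 Previous results

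Bannai, Kurihara, Zhao and Zhu [2] defined m-variate P- and Q-polynomial commutative association schemes. The main theorem of Bernard et al. [1, Theorem 3.10] says that a *symmetric* scheme is m-variate P-polynomial if and only if it consists of the m-distance matrices of an m-distance-regular graph. This is still the graph-theoretic characterization used in recent work [3, 4].

Both sides of that equivalence presuppose that all intersection numbers exist. So do the other characterizations known to me, by intersection numbers [2] and by the eigenmatrix [3].

For $m=1$ much more is known.

- The spectral excess theorem of Fiol and Garriga [5] recognizes distance-regularity from the spectrum and one count. Short proofs are in [6, 7]. There are versions for Laplacians [8], normal digraphs [9] and spherical 2-designs [10].
- Godsil and Shawe-Taylor [11] proved that a graph which is distance-regular around each vertex is distance-regular or distance-biregular.

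We prove theorems of both kinds for every $m$ and every monomial order.

### 1.2 Definitions

Let $X$ be a set of $n$ points. An *association scheme* on $X$ is a family of nonzero 0/1 matrices that includes $I$, sums to $J$, and spans a real algebra closed under transposition.

Let $\Lambda$ be the monoid of monomials in $t_1,\dots,t_m$. The variables are either **commuting**, so that $\Lambda\cong\mathbb N^m$ as in [1, 2], or **free**. Fix a well-order on $\Lambda$ such that $a<b$ implies $uav<ubv$. The least element is $1$, since the powers of any $a<1$ would decrease forever. Hence deleting letters makes a monomial smaller.

Consider a scheme $\{Z_a:a\in D'\}$, where $t_1,\dots,t_m\in D'\subset\Lambda$. It is required to be commutative if $\Lambda$ is. Write $Z^b$ for the monomial $b$ evaluated at $Z_{t_1},\dots,Z_{t_m}$. The scheme is *P-polynomial* if

$$\operatorname{span}\{Z^b:b\le a\}=\operatorname{span}\{Z_b:b\in D',\ b\le a\}\qquad\text{for all }a\in\Lambda.\tag{1}$$

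*Q-polynomial* means the same with primitive idempotents and entrywise products. For commuting variables these are the definitions of [2], as we check in Section 3.

A *coloured digraph* $G$ is a strongly connected loopless digraph on $X$ whose arcs are partitioned into nonempty colours $R_1,\dots,R_m$. It is *undirected* if each $R_i$ is symmetric. A walk with successive colours $i_1,\dots,i_s$ has *length* $t_{i_1}\cdots t_{i_s}$. The *distance* $d(x,y)$ is the least length of a walk from $x$ to $y$. Let $A_a$ be the 0/1 matrix of pairs at distance $a$, and let $D=\{a:A_a\ne0\}$.

As in [1, Theorem 3.10], we require $A_{t_i}$ to be the adjacency matrix of $R_i$. This is automatic for degree-compatible orders. In general, an arc violating it lies on no shortest walk.

We call $G$ *distance-regular* if $\{A_a:a\in D\}$ is an association scheme, commutative if $\Lambda$ is. For undirected $G$ and commuting variables, this is the m-distance-regularity of [1].

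**Spectral data.** Let $L_i=\operatorname{diag}(A_{t_i}\mathbf 1)-A_{t_i}$, and let $\mathcal A$ be the unital real algebra generated by these Laplacians. Call $G$ *admissible* if $\mathcal A$ is closed under transposition, and is commutative if $\Lambda$ is. The first condition is automatic for undirected graphs. No regularity is assumed.

For admissible $G$, put
$$F_a=\operatorname{span}\{L^b:b\le a\},\qquad F_{<a}=\operatorname{span}\{L^b:b<a\},\qquad S=\{a:F_a\ne F_{<a}\}.$$
The matrices $L^b$ with $b\in S$ and $b\le a$ form a basis of $F_a$, so $|S|=\dim\mathcal A$. A **corner** is an element $c\in S$ such that $t_ic\notin S$ and $ct_i\notin S$ for all $i$.

Use the inner product $\langle U,W\rangle=\frac1n\operatorname{tr}(U^{\mathsf T}W)$. For $a\in S$, let $P_a$ be the orthogonal projection of $J$ onto the line $F_a\cap F_{<a}^\perp$. Put
$$\kappa_a=\|P_a\|^2,\qquad k_a=\|A_a\|^2.$$
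Thus $k_a$ is the average number of vertices at distance $a$ from a vertex.

Call a quantity *spectral* if it depends only on $(L_1,\dots,L_m)$ up to simultaneous orthogonal similarity. For every polynomial $f$ we have $\langle f(L),J\rangle=f(0)$. So $S$, the $\kappa_a$, and the expansions of the $P_a$ in the basis $(L^b)_{b\in S}$ are spectral.

For commuting variables the $L_i$ are commuting normal matrices, and these data come from their joint eigenvalues $\theta\in\mathbb C^m$. Gram–Schmidt on the monomials, for the form $\frac1n\sum_\theta\operatorname{mult}(\theta)\overline{f(\theta)}g(\theta)$, gives orthonormal polynomials $p_a$ for $a\in S$. Then $\kappa_a=p_a(0)^2$.

### 1.3 New results

**Theorem 1.**

1. The map $G\mapsto\{A_a:a\in D\}$ is a bijection from distance-regular coloured digraphs on $X$ to labelled P-polynomial schemes on $X$.
2. For an arbitrary coloured digraph $G$, the following are equivalent.
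   - (a) $G$ is distance-regular.
   - (b) $G$ is admissible and, for every corner $c$, the algebra $\mathcal A$ contains a nonzero matrix supported on pairs at distance $c$.
   - (c) $G$ is admissible and $k_c\ge\kappa_c>0$ for every corner $c$.

   In that case $D=S$ and $A_a=P_a$ for all $a\in S$.

The theorem of [1] is part 1 for undirected graphs and commuting variables. Part 1 now covers all P-polynomial schemes of [2]. With free variables it also covers non-commutative schemes, such as those of Cayley digraphs of finite groups with one colour per generator.

Part 2 is the main improvement. It replaces the constancy of all the numbers $p_{ab}^c$ by one average count per corner. When $S$ is a box in $\mathbb N^m$, a single count suffices. The next theorem combines the counts into one inequality for any $S$.

**Theorem 2.** Let $G$ be admissible with $\kappa_a>0$ for all $a\in S$. (These spectral conditions are necessary for distance-regularity.) There are explicit spectral constants $w_c>0$ such that
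$$\sum_{a\in S}\|A_a-P_a\|^2\ \le\ \sum_{c\text{ corner}}w_c(\kappa_c-k_c).$$
Hence $\sum_c w_ck_c\le\sum_c w_c\kappa_c$, with equality if and only if $G$ is distance-regular.

Also, every strictly increasing $f:S\to\mathbb R$ satisfies $\sum_a f(a)k_a\le\sum_a f(a)\kappa_a$, with the same equality case.

The third theorem weakens the definition in [1] combinatorially. It assumes neither regularity nor that the colour matrices commute.

**Theorem 3.** Let the variables commute and let $G$ be undirected. Suppose that the number of colour-$i$ neighbours of $y$ at distance $a$ from $x$ depends only on $i$, $a$, $b=d(x,y)$ **and $x$**. Denote it by $p_{i,a}^b(x)$, and call these numbers the *array* of $x$.

1. If all vertices have the same array, then $G$ is distance-regular.
2. Suppose each graph $(X,R_i)$ is connected. Then either $G$ is distance-regular, or $G$ is bipartite with sides of different sizes and the array is constant on each side.

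Theorem 4 in Section 5 is the Q-polynomial counterpart of Theorem 1. Section 6 shows that the hypotheses are needed. Section 7 answers Question 3 of [1].

To my knowledge, these results are new for $m\ge2$, apart from the case of Theorem 1(1) proved in [1]. The use of projections and a backward recurrence comes from the univariate proofs [6, 7, 10]. In several variables that recurrence stops at every corner, and the $\kappa_a$ can vanish. The following lemma handles both difficulties.

## 2. A lemma on two flags

In a finite-dimensional Euclidean space, consider chains of subspaces
$$0=F_{-1}\subset F_0\subset\dots\subset F_r,\qquad 0=H_{-1}\subseteq H_0\subseteq\dots\subseteq H_r,$$
with $\dim F_j=j+1$ and $F_j\subseteq H_j$. Fix $\omega\in F_r$.

Let $u_j$ be a unit vector spanning $F_j\cap F_{j-1}^\perp$, and let $K_j=H_j\cap H_{j-1}^\perp$. Let $P_j$ and $A_j$ be the projections of $\omega$ onto $\mathbb Ru_j$ and $K_j$. Put
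$$\kappa_j=\|P_j\|^2,\qquad k_j=\|A_j\|^2,\qquad \Delta_j=\sum_{l\le j}(A_l-P_l)\in H_j.$$
Let $C\subseteq\{0,\dots,r\}$, and assume the following.

- **(H1)** If $K_j\ne0$, then $A_j\ne0$.
- **(H2)** For each $j\notin C$ there are an index $s>j$ and a linear operator $T$ such that
$$TF_{j-1}\subseteq F_{s-1},\qquad TH_{j-1}\subseteq H_{s-1},\qquad \langle Tu_j,u_s\rangle\ne0,\qquad T^*F_r\subseteq F_r.$$

**Flag Lemma.**

(i) $\|\Delta_j\|^2=\sum_{l>j}(\kappa_l-k_l)$ for $-1\le j\le r$.

(ii) Suppose each $j\in C$ satisfies $k_j\ge\kappa_j>0$ or $F_r\cap K_j\ne0$. Then $A_j=P_j\ne0$ for all $j$.

(iii) Suppose all $\kappa_j>0$. Then $\sum_j\|A_j-P_j\|^2\le\sum_{j\in C}w_j(\kappa_j-k_j)$, with the constants $w_j>0$ given in the proof.

*Proof.* (i) The vectors $\sum_{l\le j}A_l$ and $\sum_{l\le j}P_l$ are the projections of $\omega$ onto $H_j$ and $F_j$. Since $F_j\subseteq H_j$, the second is also the projection of the first onto $F_j$. By Pythagoras, $\|\Delta_j\|^2=\sum_{l\le j}(k_l-\kappa_l)$. Since $\omega\in F_r$, we have $\Delta_r=0$, and (i) follows. In particular,
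$$\|\Delta_{j-1}\|^2=\|\Delta_j\|^2+\kappa_j-k_j.\tag{2}$$

(ii) Use downward induction on $j$. Assume $A_l=P_l\ne0$ for all $l>j$. Then $u_l\in K_l$ for $l>j$. Also $\Delta_j=0$, so $\Delta_{j-1}=P_j-A_j$.

If $k_j\ge\kappa_j>0$, then (2) gives $\Delta_{j-1}=0$, and we are done. In the two remaining cases we show that $u_j\perp H_{j-1}$.

- Suppose $0\ne N\in F_r\cap K_j$. Then $N$ is orthogonal to $u_l\in H_{j-1}$ for $l<j$, and to $u_l\in K_l$ for $l>j$. So $N$ is a nonzero multiple of $u_j$, and $u_j\perp H_{j-1}$.
- Suppose $j\notin C$. Take $s,T$ from (H2) and put $N=T^*u_s\in F_r$. Since $u_s\perp H_{s-1}$, we have $N\perp H_{j-1}$. Thus $N$ is a combination of $u_j,\dots,u_r$, and the coefficient $\langle Tu_j,u_s\rangle$ of $u_j$ is nonzero. The vectors $u_{j+1},\dots,u_r$ are orthogonal to $H_{j-1}$, so $u_j$ is too.

In both cases $u_j\in K_j$, so $A_j\ne0$ by (H1). Moreover $P_j-A_j=\Delta_{j-1}$ lies in $K_j\cap H_{j-1}=0$.

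(iii) Put $\sigma_j=\sum_{l\ge j}\|\Delta_l\|^2$. For $j\in C$, set $\beta_j=1$. Then (2) gives
$$\sigma_{j-1}\le(1+\beta_j)\sigma_j+(\kappa_j-k_j).\tag{3}$$

For $j\notin C$, (H2) and the positivity of the $\kappa_l$ give $T^*P_s=\sum_{l\ge j}\gamma_lP_l$ with $\gamma_j\ne0$. The vector
$$Y=T^*A_s-\sum_{l\ge j}\gamma_lA_l$$
is orthogonal to $H_{j-1}$. Substituting $A_l=P_l+\Delta_l-\Delta_{l-1}$ gives
$$Y=T^*(\Delta_s-\Delta_{s-1})-\sum_{l\ge j}\gamma_l(\Delta_l-\Delta_{l-1})=\gamma_j\Delta_{j-1}+\rho.$$
Here $\rho$ involves only the $\Delta_l$ with $l\ge j$, and
$$\|\rho\|\le2\Big(\|T\|+\sum_l|\gamma_l|\Big)\sqrt{\sigma_j}.$$
Since $Y\perp\Delta_{j-1}$, Cauchy–Schwarz gives $|\gamma_j|\,\|\Delta_{j-1}\|\le\|\rho\|$. Therefore
$$\sigma_{j-1}\le(1+\beta_j)\sigma_j,\qquad\text{where }\ \beta_j=4\gamma_j^{-2}\Big(\|T\|+\sum_l|\gamma_l|\Big)^2.\tag{4}$$

Iterating (3) and (4) from $\sigma_r=0$ yields
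$$\sigma_{-1}\le\sum_{j\in C}(\kappa_j-k_j)\prod_{l<j}(1+\beta_l).$$
Finally, $\sum_j\|A_j-P_j\|^2=\sum_j\|\Delta_j-\Delta_{j-1}\|^2\le4\sigma_{-1}$. So we may take $w_j=4\prod_{l<j}(1+\beta_l)$. ∎

## 3. Proofs of Theorems 1 and 2

### Agreement with the definition in [2]

For commuting variables, [2] requires three conditions:

- (α) $D'$ is closed under taking divisors.
- (β) Each $Z_a$ is a polynomial in the $Z_{t_i}$ with leading monomial $a$ and all monomials in $D'$.
- (γ) For $a\in D'$ and all $i$, we have $Z^{t_ia}\in\operatorname{span}\{Z^b:b\in D',\ b\le t_ia\}$.

Assume these. By (γ) and induction on degree, the left side of (1) is spanned by the $Z^b$ with $b\in D'$ and $b\le a$. By (β) it contains the right side, whose dimension is the number of such $b$. So (1) holds.

Conversely, assume (1). Then $a\in D'$ exactly when $Z^a$ is not a combination of smaller monomials. If $Z^a$ is such a combination, so is $Z^{t_ia}$, which gives (α). The $Z^b$ with $b\in D'$ and $b\le a$ form a basis of both sides of (1), which gives (β) and (γ). The Q-polynomial case is identical.

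### Supports

Let $G$ be a coloured digraph whose Laplacians commute if the variables do. Then $L^b$, $F_a$ and $S$ are defined. We claim that
$$(L^b)_{xy}=0\ \text{ if }b<d(x,y),\qquad (L^b)_{xy}\ne0\ \text{ if }b=d(x,y).\tag{5}$$

Split each factor of $L^b$ into its diagonal and off-diagonal parts, and expand. A nonzero contribution to the $(x,y)$ entry comes from a walk from $x$ to $y$. Its length is obtained from $b$ by deleting the letters at which a diagonal part was used. This proves the first statement.

If $b=d(x,y)$, write the factors in the order of a shortest walk. Only terms with no deletion survive. There is at least one, and they all have the same sign. This proves (5).

Let $H_a$ be the space of matrices vanishing at all pairs of distance greater than $a$. By (5),
$$F_a\subseteq H_a\qquad\text{and}\qquad D\subseteq S.\tag{6}$$

### Consequences of distance-regularity

Let $G$ be distance-regular and put $\mathcal D=\operatorname{span}\{A_a\}$. Each colour is regular, so $L_i$ differs from $-A_{t_i}$ by a scalar matrix. Thus $\mathcal A\subseteq\mathcal D$, and $F_a$ is also spanned by the monomials $b\le a$ evaluated at the $A_{t_i}$.

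By (6), $\dim\mathcal A=|S|\ge|D|=\dim\mathcal D$. Hence $\mathcal A=\mathcal D$, $S=D$, and $G$ is admissible. Moreover
$$F_a\subseteq\mathcal D\cap H_a=\operatorname{span}\{A_b:b\le a\},$$
and the dimensions agree. So the scheme is P-polynomial.

For $a\in S$ it follows that $F_a\cap F_{<a}^\perp=\mathbb RA_a$, so $P_a=A_a\ne0$. This proves that (a) implies (b), (c) and the last sentence of Theorem 1.

### From schemes to digraphs

Let $\{Z_a\}$ be P-polynomial. Taking $a=1$ in (1) gives $Z_1=I$. So the supports $R_i$ of the $Z_{t_i}$ are disjoint and loopless.

The union of the supports of the matrices on the left of (1) is the set of pairs joined by a walk of length at most $a$. On the right, it is the support of $\sum_{b\le a}Z_b$. Hence the $R_i$ form a strongly connected digraph whose distance matrices are exactly the $Z_a$, with the same labels. This completes part 1.

### The corner criteria

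Let $G$ be admissible. By the maximum principle and strong connectivity, the kernel of $L_0=\sum_iL_i$ consists of the constant vectors. The symmetric matrix $L_0^{\mathsf T}L_0\in\mathcal A$ has the same kernel. The projection $J/n$ onto this kernel is a polynomial in it, so $J\in\mathcal A$.

Write $S=\{a_0<\dots<a_r\}$. Apply the Flag Lemma with $F_j=F_{a_j}$, $H_j=H_{a_j}$, $\omega=J$, and $C$ the set of indices of corners. Since $D\subseteq S$, the space $K_j$ consists of the matrices supported at distance $a_j$. Thus $A_j=A_{a_j}$, and (H1) holds.

To check (H2), suppose $t_ia_j=a_s\in S$, so that $s>j$. Let $TU=L_iU$.

- If $b<a_j$, then $t_ib<a_s$. Hence $TF_{j-1}\subseteq F_{s-1}$.
- Since also $TL^{a_j}=L^{a_s}$, we have $Tu_j\in F_s\setminus F_{s-1}$. Hence $\langle Tu_j,u_s\rangle\ne0$.
- Let $U\in H_{j-1}$ and $(L_iU)_{xy}\ne0$. Then $d(z,y)<a_j$ for some $z$ with $z=x$ or $(x,z)\in R_i$. So $d(x,y)\le t_i\,d(z,y)<a_s$. Hence $TH_{j-1}\subseteq H_{s-1}$.
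- The adjoint is $T^*U=L_i^{\mathsf T}U$, which preserves $F_r=\mathcal A$.

If instead $a_jt_i\in S$, use $TU=UL_i$ in the same way.

Under (b) or (c), part (ii) of the lemma gives $A_a=P_a\ne0$ for all $a\in S$. So the distance matrices form a basis of $\mathcal A$, and $G$ is distance-regular. This proves Theorem 1. ∎

### Proof of Theorem 2

The first inequality is part (iii) of the lemma. The constants are spectral, because $\|T\|$ is the operator norm of some $L_i$ and $\gamma_l=\langle P_s,TP_l\rangle/\kappa_l$.

For the last inequality, part (i) and summation by parts give
$$\sum_jf(a_j)(\kappa_j-k_j)=\sum_{j=0}^{r-1}\big(f(a_{j+1})-f(a_j)\big)\|\Delta_j\|^2\ge0.$$
Each of the two equality conditions therefore holds exactly when $A_a=P_a$ for all $a\in S$. Since all $\kappa_a>0$, Theorem 1 shows that this is equivalent to distance-regularity. ∎

## 4. Proof of Theorem 3

Put $M_i=A_{t_i}$, and let $\mathcal M$ be the unital algebra they generate. It is closed under transposition.

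**Part 1.** The hypothesis says $M_iA_a=\sum_bp_{i,a}^bA_b$. So $\mathcal D=\operatorname{span}\{A_a\}$ contains $\mathcal M$. All matrices in $\mathcal D$ are symmetric, so $\mathcal M$ is commutative. The colours are regular, so $\mathcal M=\mathcal A$. By (6), $\dim\mathcal A\ge\dim\mathcal D$. Hence $\mathcal D=\mathcal A$, and $G$ is distance-regular.

**Part 2.** Let $\delta_x$ be the indicator vector of $x$, and put $\mathcal V_x=\operatorname{span}\{A_a\delta_x:a\in D\}$. By hypothesis,
$$M_iA_a\delta_x=\sum_bp_{i,a}^b(x)A_b\delta_x,\tag{7}$$
so $\mathcal V_x$ is $\mathcal M$-invariant. For every $U\in\mathcal M$, it therefore contains column $x$ of $U$, row $x$ of $U$, and $U\mathbf1$. Every vector in $\mathcal V_x$ is constant on the colour-$i$ neighbourhood of $x$, for each $i$.

*Step 1: a criterion for equal arrays.* Write $x\approx y$ if $U_{xx}=U_{yy}$ and $(U\mathbf1)_x=(U\mathbf1)_y$ for all $U\in\mathcal M$. We claim that such $x$ and $y$ have the same array.

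Let $\mathcal M_a$ be spanned by the products of the $M_i$ whose monomial is at most $a$. Then
$$\mathcal M_a\delta_x=\operatorname{span}\{A_b\delta_x:b\le a\}.$$
The inclusion $\subseteq$ is clear. Conversely, for each distance $b$ from $x$, some product with monomial $b$ sends $\delta_x$ to a vector of $\mathcal V_x$ that is nonzero at distance $b$ and zero beyond. Equality follows by triangularity.

We have $(U\delta_x)\cdot(W\delta_x)=(U^{\mathsf T}W)_{xx}$. So $U\delta_x\mapsto U\delta_y$ is a well-defined isometry of $\mathcal V_x$ onto $\mathcal V_y$, and it commutes with $\mathcal M$. It fixes $\mathbf1$, because $(U\delta_x)\cdot\mathbf1=(U^{\mathsf T}\mathbf1)_x$.

The projection of $\mathbf1$ onto $\mathcal M_a\delta_x$ is $\sum_{b\le a}A_b\delta_x$. Hence the isometry sends $A_a\delta_x$ to $A_a\delta_y$ for all $a$. The claim now follows from (7).

*Step 2: the sides.* Call two vertices $i$-equivalent if they are joined by a walk consisting of an even number of colour-$i$ edges. As $(X,R_i)$ is connected, there are at most two classes.

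The class of $x$ is the support of $M_i^{2N}\delta_x$ for large $N$, so its indicator lies in $\mathcal V_x$. Consequently each colour-$j$ neighbourhood lies within one $i$-class. Thus $j$-equivalence implies $i$-equivalence, for all $i$ and $j$. Call the common classes *sides*. If there are two, they form a bipartition of $G$.

For $(x,y)\in R_i$ and $U\in\mathcal M$, we have
$$(M_iU)_{xx}=(M_i\mathbf1)_x\,U_{yx}.\tag{8}$$
If $z$ is another colour-$i$ neighbour of $y$, then $U_{yx}=U_{yz}$, and $(W\mathbf1)_x=(W\mathbf1)_z$ for all $W\in\mathcal M$. So the vectors $W\mathbf1$ and the diagonals of the matrices $M_iU$ are constant on each side.

The matrices $M_iU$, together with $I$, span $\mathcal M$. By Step 1, the array is constant on each side. If there is only one side, part 1 finishes the proof.

*Step 3: two sides of equal size.* Counting edges shows that each colour is regular, so every $W\mathbf 1$ is constant. The entry $(M_iM_j)_{yx}$ equals $p_{i,t_j}^{d(x,y)}(x)$, and it vanishes unless $x$ and $y$ lie on the same side. So $M_iM_j$ is symmetric. Thus $\mathcal M$ is commutative and consists of symmetric matrices.

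Now (8) gives $(M_iU)_{xx}=(M_iU)_{yy}$ for $(x,y)\in R_i$. Hence all vertices are $\approx$-equivalent, and part 1 applies. ∎

## 5. The Q-polynomial theorem

In this section the variables commute. Let $X$ be a set of $n$ distinct points $x=(x^{(1)},\dots,x^{(m)})$ in a product of $m$ real unit spheres. Let $\Gamma_i$ be the Gram matrix of the vectors $x^{(i)}$. Write $\Gamma^{\circ a}$ for the monomial $a$ evaluated entrywise at the $\Gamma_i$.

The matrix $\Gamma^{\circ a}$ is a Gram matrix of tensor products of the $x^{(i)}$. So its column space consists of the homogeneous polynomial functions on $X$ of multidegree $a$.

Let $V_a$ be the sum of the column spaces of the $\Gamma^{\circ b}$ with $b\le a$, and define $V_{<a}$ similarly. Let $E_a$ be the orthogonal projection onto $V_a\cap V_{<a}^\perp$, and let $h_a$ be its rank.

Define $S^*$ like $S$, using $\Gamma^{\circ a}$ in place of $L^a$. Consider the distribution of the inner product vector $(x^{(i)}\cdot y^{(i)})_{i}$ of a uniformly random pair $(x,y)$. Let $q_a$, for $a\in S^*$, be its orthonormal polynomials from Gram–Schmidt. Put $\kappa_a^*=q_a(1,\dots,1)^2$.

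**Theorem 4.** The following are equivalent.

- (a) The partition of $X\times X$ by inner product vectors is an m-variate Q-polynomial scheme whose generating idempotents are multiples of $\Gamma_1,\dots,\Gamma_m$.
- (b) Each $\Gamma_i$ is a multiple of $E_{t_i}$, and $h_c\ge\kappa_c^*>0$ for every corner $c$ of $S^*$.

Every symmetric m-variate Q-polynomial scheme arises in this way.

For a degree-compatible order, the first condition in (b) says that $\Gamma_iJ=0$, that $\Gamma_i\Gamma_j=0$ for $i\ne j$, and that $\Gamma_i^2$ is a multiple of $\Gamma_i$. For $m=1$ this is the 2-design hypothesis of [10].

*Proof.* Use the inner product $n^{-2}\operatorname{tr}(U^{\mathsf T}W)$, and put $\omega=nI$. Let $F_a=\operatorname{span}\{\Gamma^{\circ b}:b\le a\}$. Let $H_a$ be the space of matrices whose columns lie in $V_a$. Since $V_a$ is the sum of the column spaces of the members of $F_a$, it jumps only on $S^*$. Index both chains by $S^*=\{a_0<\dots<a_r\}$.

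By interpolation, $F_r$ consists of all matrices whose entries are functions of the inner product vector. It contains $\omega$, because the points are distinct. In the notation of the Flag Lemma,
$$A_j=nE_{a_j},\qquad k_j=h_{a_j},\qquad \kappa_j=\kappa^*_{a_j},$$
and (H1) holds.

If $t_ia_j=a_s\in S^*$, take $TU=\Gamma_i\circ U$. This operator is self-adjoint and preserves $F_r$. It multiplies each column by a linear function of $x^{(i)}$, so $TH_{j-1}\subseteq H_{s-1}$. The other two conditions of (H2) follow as in Section 3.

Assume (b). The lemma gives $nE_{a_j}=P_j\ne0$ for all $j$. So $F_r$ has a basis of mutually orthogonal projections, and is closed under matrix multiplication. The partition is therefore a symmetric scheme with primitive idempotents $E_a$, $a\in S^*$. Also $F_a=\operatorname{span}\{E_b:b\le a\}$. Since $\Gamma_i$ is a nonzero multiple of $E_{t_i}$, this is the Q-polynomial property.

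Conversely, take a symmetric Q-polynomial scheme with primitive idempotents $E'_a$. Scale $E'_{t_i}$ to a matrix $\Gamma_i$ with unit diagonal. These are Gram matrices of unit vectors, and they generate the Bose–Mesner algebra under entrywise products. So they define distinct points whose inner product classes are the classes of the scheme.

The equality $F_a=\operatorname{span}\{E'_b:b\le a\}$ shows that $V_a$ is the sum of the images of these $E'_b$. Hence $E_a=E'_a$ and $P_j=nE_{a_j}\ne0$. This gives (b) and the last assertion. ∎

## 6. Sharpness

The variables commute in all four examples.

**No corner can be omitted from Theorem 1.** The Hoffman graph [12] is a connected 4-regular graph on 16 vertices. It is cospectral with the 4-cube and is not distance-regular. Let each $B_i$ be the adjacency matrix of one of these two graphs, and put
$$A_{t_i}=J^{\otimes(i-1)}\otimes B_i\otimes I^{\otimes(m-i)}.$$
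These matrices commute, and their joint spectrum does not depend on the choices.

Use the lexicographic order in which every power of $t_i$ is smaller than $t_{i+1}$. Suppose the last coordinate in which $x$ and $y$ differ is the $i$-th, and these coordinates are at distance $s$ in $B_i$. Then $d(x,y)=t_i^s$.

If all $B_i$ are cubes, the distance matrices form a wreath product of schemes. So $S=\{t_i^s:1\le i\le m,\ 0\le s\le4\}$, with corners $t_1^4,\dots,t_m^4$, and $k_a=\kappa_a>0$ on $S$.

Now replace a single $B_j$ by the Hoffman graph. All $\kappa_a$ are unchanged, and $k_c=\kappa_c$ still holds at every corner $c\neq t_j^4$. But $G$ is not distance-regular, since its intersection counts among positive powers of $t_j$ are $16^{j-1}$ times those of the Hoffman graph.

**The condition $\kappa_c>0$ is needed.** Colour $K_6$ by a 6-cycle and its complement, with a degree-compatible order in which $t_1<t_2$. This graph is admissible, and $J\in F_{t_2}=\operatorname{span}\{I,A_{t_1},A_{t_2}\}$. So $k_a=\kappa_a$ for *all* $a\in S$, both being zero for $a>t_2$. It is not distance-regular, because the 6-cycle is not strongly regular.

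**Closure under transposition is needed.** The line digraph of the complete loopless digraph on three vertices satisfies $A^2+A=J$. Its distance matrices $I$, $A$, $J-I-A$ span $\mathcal A$, so the corner conditions hold. However, $A^{\mathsf T}\notin\mathcal A$.

**Connected colours are needed in Theorem 3(2).** Colour $K_6$ by a 1-factorization, with a degree-compatible order. Each distance from $x$ is attained by exactly one vertex, so the arrays exist. If the graph were distance-regular, its six distance matrices would form a group of order 6 and exponent 2, which is impossible.

## 7. Fixed valencies

There are only finitely many distance-regular graphs of each valency at least 3 [13]. Question 3 of [1] asks whether there are only finitely many m-distance-regular graphs with prescribed colour valencies. The answer is no, even if we exclude valency 2 and all imprimitive schemes.

**Proposition 5.** For every $m\ge2$ there are infinitely many m-distance-regular graphs whose schemes are primitive and whose colour $i$ has valency $2^i\binom mi\ge4$.

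*Proof.* Let $q$ be an odd prime and let $X=\mathbb Z_q^m$. Give $(x,y)$ colour $i$ if $y-x$ has exactly $i$ nonzero coordinates, each equal to $\pm1$. The valencies are as stated.

For $a=t_1^{\alpha_1}\cdots t_m^{\alpha_m}$, put $\mu_j(a)=\alpha_j+\dots+\alpha_m$. Comparing the vectors $\mu(a)$ lexicographically defines a monomial order.

Represent the coordinates of $v\in X$ in $(-q/2,q/2)$, and let $\lambda_1(v)\ge\dots\ge\lambda_m(v)$ be their absolute values. The function $\lambda_1+\dots+\lambda_j$ is subadditive, and it equals $\min(i,j)$ on a step of colour $i$. So a walk of length $a$ from $0$ to $v$ satisfies, for every $j$,
$$\lambda_1(v)+\dots+\lambda_j(v)\le\sum_i\alpha_i\min(i,j)=\mu_1(a)+\dots+\mu_j(a).$$
Hence $\lambda(v)\le\mu(a)$ lexicographically. Equality is attained by the walk that starts at $v$ and repeatedly moves every nonzero coordinate one step towards $0$. Therefore $\mu(d(x,y))=\lambda(y-x)$.

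The distance classes are thus the orbits on pairs of the group generated by translations and signed coordinate permutations. So they form a symmetric scheme.

An equivalence relation that is a union of classes corresponds to a subgroup invariant under signed permutations. Suppose this subgroup contains $v$ with $v_j\ne0$. Changing the sign of $v_j$ and subtracting gives a nonzero multiple of the $j$-th unit vector. Since $q$ is prime, the subgroup is all of $X$. So the scheme is primitive. ∎

This is the Lee scheme, which was known to be P-polynomial in $(q-1)/2$ variables [2, 4]. The point here is that $m$ variables suffice for every $q$. The choice of generators is the one behind the Chebyshev polynomials of root systems [14].

## References

1. P.-A. Bernard, N. Crampé, L. Vinet, M. Zaimi, X. Zhang, *m-distance-regular graphs and their relation to multivariate P-polynomial association schemes*, arXiv:2309.16016.
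2. E. Bannai, H. Kurihara, D. Zhao, Y. Zhu, *Multivariate P- and/or Q-polynomial association schemes*, arXiv:2305.00707.
3. A. Higashitani, H. Kurihara, *Imprimitive association schemes and elimination theory*, arXiv:2603.20989.
4. M. Shi, J. Wang, P. Solé, *Codes in multivariate P-polynomial association schemes*, arXiv:2611.38846.
5. M. A. Fiol, E. Garriga, *From local adjacency polynomials to locally pseudo-distance-regular graphs*, J. Combin. Theory Ser. B 71 (1997).
6. E. R. van Dam, *The spectral excess theorem for distance-regular graphs: a global (over)view*, Electron. J. Combin. 15 (2008), R129.
7. M. A. Fiol, S. Gago, E. Garriga, *A simple proof of the spectral excess theorem for distance-regular graphs*, Linear Algebra Appl. 432 (2010), 2418–2422.
8. E. R. van Dam, M. A. Fiol, *The Laplacian spectral excess theorem for distance-regular graphs*, Linear Algebra Appl. 458 (2014), 245–250.
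9. G. R. Omidi, *Variations of the spectral excess theorem for normal digraphs*, arXiv:1310.7382.
10. H. Kurihara, *An excess theorem for spherical 2-designs*, arXiv:1203.3257.
11. C. D. Godsil, J. Shawe-Taylor, *Distance-regularised graphs are distance-regular or distance-biregular*, J. Combin. Theory Ser. B 43 (1987).
12. A. J. Hoffman, *On the polynomial of a graph*, Amer. Math. Monthly 70 (1963).
13. S. Bang, A. Dubickas, J. H. Koolen, V. Moulton, *There are only finitely many distance-regular graphs of fixed valency greater than two*, arXiv:0909.5253.
14. M. E. Hoffman, W. D. Withers, *Generalized Chebyshev polynomials associated with affine Weyl groups*, Trans. Amer. Math. Soc. 308 (1988).
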